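# The exact regret of cross-validation for nested models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the dimension selected by cross-validation (CV), and the exact asymptotic excess risk over the oracle, for nested least-squares models with polynomially decaying bias. In density estimation, one formula covers hold-out, V-fold, leave-p-out and Monte Carlo CV and their bias-corrected versions. It also holds for balanced schemes in random-design regression. The formula shows that reducing the variance of the criterion can increase the risk. Leave-one-out is second-order optimal if and only if an explicit parameter λ is at least 1/2. When λ = 0, the optimal number of bias-corrected folds is exactly five. We also construct a data-driven criterion that is optimal for every λ, find the best scheme for a given number of splits, and prove a lower bound for arbitrary selection rules.

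## 1. Introduction

Which form of cross-validation gives the selected estimator the smallest risk? The following results are known.

* **First order.** Leave-one-out and related criteria are asymptotically efficient: the ratio of their loss to the oracle loss tends to one [14]. Plain V-fold CV with bounded V is inefficient, while bias correction [4] restores efficiency for every V [1]. Celisse [5] gives oracle inequalities for leave-p-out. These results do not rank efficient schemes.
* **Variance.** Arlot and Lerasle [2] ask which V is optimal, and whether a small V does nearly as well. They compute the variance of the increments of the criterion, in which a factor 1 + 4/(V−1) appears. Their link from this variance to the risk is heuristic.
* **Local approximation.** Maillard [15] approximates the hold-out and "incomplete" V-fold criteria by a convex function plus a time-changed Brownian motion. He treats cosine series with monotone squared coefficients and conjectures the same structure for general CV. The law of the selected model and its second-order risk are left open there. His thesis [16] applies the approximation to the hold-out and its aggregated version.
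* **Smooth parameters.** Limit laws are known for kernel bandwidths [9] and for smooth tuning parameters in parametric models [6]. They rely on differentiability in the parameter.

Theorem 1 below gives the limit law and the exact regret. To my knowledge it is the first result that ranks efficient CV schemes for a discrete nonparametric family by the risk of the selected estimator. Theorem 2 answers both questions of [2] in this setting. Theorem 3 finds the optimal split sizes, and Theorem 4 is a lower bound for all selection rules. Theorem 5 proves the local structure conjectured in [15], without monotonicity or a decay rate.

Breiman and Spector [3] observed in simulations that a few folds can select better than leave-one-out. Theorem 2 gives a mechanism by which this can happen even when all the criteria compared are unbiased.

## 2. Setting and results

We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if the ratio is bounded away from $0$ and $\infty$. Constants $c,C>0$ do not depend on $n$. Limits are along values of $n$ for which the scheme is defined. A prime on a vector or matrix denotes transposition.

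### 2.1 The model

Let $(\psi_j)_{j\ge0}$ be a uniformly bounded orthonormal system in $L^2(\mu)$, and let $s=\sum_j\theta_j\psi_j$. We observe i.i.d. $Z_1,\dots,Z_n$ in one of two problems.

* **Density estimation.** $Z=X$ has bounded density $s$. Put $\gamma(t,x)=\|t\|^2-2t(x)$ and $e_j(Z)=\psi_j(X)-\theta_j$.
* **Regression.** $Z=(X,Y)$, where $X$ has law $\mu$, $Y$ is bounded and $s(X)=E[Y|X]$. Put $\gamma(t,Z)=(Y-t(X))^2$ and $e_j(Z)=(Y-s(X))\psi_j(X)$.

In both cases the $e_j$ are centred and uniformly bounded. Their covariance matrix $\Sigma$ has finite operator norm.

Let $P_T$ be the empirical measure of the subsample $T$, and let $\hat s_k^T$ minimise $P_T\gamma$ over the span of $\psi_0,\dots,\psi_k$. For the full sample we write $P_n$ and $\hat s_k$, and set $L(k)=\|\hat s_k-s\|^2$.

The candidates are $1\le k\le n$ in density estimation and $1\le k\le n^{2/5}$ in regression. To make expectations finite in regression, the final estimator is replaced by $0$ if its norm exceeds $n$. The **regret** of a selector $\hat k$ is
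$$\operatorname{Reg}=n\big(E L(\hat k)-\min_k EL(k)\big).$$

For an integer interval $J$, a subscript $J$ means that coordinates outside $J$ are set to zero. We use two assumptions.

**(A)** For some $\beta>1$ and $c_0>0$,
$$\sum_{j>k}\theta_j^2=\frac{c_0}{\beta-1}\,k^{1-\beta}\big(1+o(k^{-2/3})\big).$$

**(B)** For some $\tau>0$, $D(k):=\sum_{j\le k}\Sigma_{jj}=\tau k+o(k^{1/3})$. Moreover there are $a>0$ and $b\ge0$ such that, for $J=(k,l]$ with $k\to\infty$ and $\sqrt k\le |J|\le k$,
$$\frac1{|J|}\sum_{j,j'\in J}\Sigma_{jj'}^2\to a,\qquad \frac{\theta_J'\Sigma\theta_J}{|\theta_J|^2}\to b .$$

Define
$$\kappa=(c_0n/\tau)^{1/\beta},\qquad \lambda=b\tau/a .$$
The oracle dimension is asymptotic to $\kappa$.

In homoscedastic regression $\Sigma=\sigma^2I$, so (B) holds with $\lambda=1$. For the cosine basis, (A) and (B) hold for the usual functions with finitely many singularities.

**Proposition 1.** Let $\mu$ be Lebesgue measure on $[0,1]$, $\psi_0=1$ and $\psi_j(x)=\sqrt2\cos(\pi jx)$. Let $h=s$ in density estimation and $h(x)=\operatorname{Var}(Y|X=x)$ in regression. Suppose that $h$ is continuous and not identically zero, and that
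$$\theta_j=j^{-\beta/2}\Big(\sum_{x\in\mathcal X}c_xe^{\mathrm i\pi jx}+o(j^{-2/3})\Big)$$
for a finite set $\mathcal X\subset(-1,1]$, with the $c_x$ not all zero. Then (A) and (B) hold, with
$$c_0=\sum_x|c_x|^2,\qquad \tau=\int h,\qquad a=\int h^2,\qquad b=\frac1{c_0}\sum_x|c_x|^2h(|x|).$$
The expansion holds with $\beta=4$ if $s$ is continuous, piecewise $C^3$, and has at least one kink. An endpoint with nonzero derivative counts as a kink. The points $|x|$ are then the kinks.

Thus $\lambda$ measures the noise level at the singularities of $s$. The density $6x(1-x)$ has $\lambda=0$, and the density $2x$ has $\lambda=3/4$. The basis of [15] becomes this one on folding $[0,1]$ at $1/2$.

### 2.2 The criteria

Take validation sets $I_1,\dots,I_B$ of size $p$, with complements $T_1,\dots,T_B$. Put $q=p/(n-p)$, and assume that $q$ is bounded. **Plain** CV minimises
$$\frac1B\sum_\ell P_{I_\ell}\gamma(\hat s_k^{T_\ell}).$$
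**Corrected** CV [4] adds $P_n\gamma(\hat s_k)-\frac1B\sum_\ell P_n\gamma(\hat s_k^{T_\ell})$ to this criterion. Let $\pi_i=\#\{\ell:i\in I_\ell\}/(Bp)$. The scheme is **balanced** if $\pi_i=1/n$ for all $i$.

Put $u=n^{-1/2}(1,\dots,1)'$, $m_j=\sqrt n\,\theta_j$ and $\mathbf e_j=(e_j(Z_i))_{i\le n}$. In density estimation, $\mathbf y_j=m_ju+\mathbf e_j$ is the observed vector $(\psi_j(X_i))_{i\le n}$. We study all criteria of the form
$$n\operatorname{crit}(k)=\sum_{j\le k}\mathbf y_j'A\mathbf y_j,\qquad A=A',\quad u'Au=-1, \tag{1}$$
with $A$ deterministic. Set
$$\rho=\operatorname{tr}A-1,\qquad \nu=|Au|^2,\qquad F=\sum_{i,i'}A_{ii'}^2,\qquad \delta=\frac n{F^2}\sum_{i,i'}A_{ii'}^4 .$$
Note that $F\ge\nu\ge1$ and $\delta\ge1/n$. A sequence of criteria is **regular** if
$$\max_i|A_{ii}|=O(1/n),\qquad \rho\ge-\tfrac12,\qquad F=o(\kappa),\qquad \delta=O(1/\kappa).$$

To write CV in the form (1), define unit vectors $z_\ell\perp u$ by $\sqrt n\,1_{I_\ell}/p=u+q^{-1/2}z_\ell$. Then $\sqrt n\,1_{T_\ell}/(n-p)=u-q^{1/2}z_\ell$. In density estimation, one split contributes $\sum_{j\le k}[(P_T\psi_j)^2-2P_T\psi_j\,P_I\psi_j]$. Expanding, with $\bar z=B^{-1}\sum_\ell z_\ell$, gives
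$$A=-uu'-q^{-1/2}(u\bar z'+\bar zu')+\frac{2+\rho}{B}\sum_\ell z_\ell z_\ell' \tag{2}$$
with $\rho=q$ for plain CV. The correction subtracts $qB^{-1}\sum_\ell z_\ell z_\ell'$, so (2) holds with $\rho=0$ for corrected CV. Hence
$$\nu=n\sum_i\pi_i^2,\qquad F=2\nu-1+(2+\rho)^2\omega,\qquad \omega:=B^{-2}\sum_{\ell,\ell'}\langle z_\ell,z_{\ell'}\rangle^2\le1 .$$

| Scheme | $\nu$ | $\omega$ |
|---|---|---|
| Leave-$p$-out | $1$ | $1/(n-1)$ |
| $V$-fold, with $q=1/(V-1)$ | $1$ | $1/(V-1)$ |
| $B$ disjoint validation sets (hold-out if $B=1$) | $n/(Bp)$ | $1/B+(1-1/B)q^2$ |

From the definition of CV, $|A_{ii}|\le C/n$ and $|A_{ii'}|\le C(1/n+\pi_i+\pi_{i'})$. Therefore $\delta\le C\sum\pi_i^4/(\sum\pi_i^2)^2$. This has three consequences.

* Every balanced scheme is regular.
* If $\beta\ge2$, a scheme that validates $n'$ of the observations equally often is regular whenever $n'\kappa/n\to\infty$.
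* For $B$ independent uniform splits, $Ez_\ell=0$ and $Ez_\ell z_\ell'=(I-uu')/(n-1)$. So $\nu=1+(1+o_P(1))/(Bq)$ and $\omega=1/B+O_P(1/n)$. Binomial fourth moments give $\delta=O_P(\nu/n)$. If $\beta\ge2$ and $\kappa Bq\to\infty$, our results therefore hold conditionally on the splits, in probability.

In regression, a "regular criterion" means balanced CV, plain or corrected, with $B\le n^C$. Its parameters are those of the matrix (2).

### 2.3 Main results

Theorems 1–4 assume (A) and (B). In regression we also assume $\beta>10/3$.

Let $W$ be two-sided Brownian motion and $T_*=\arg\min_t(t^2+W(t))$. This variable has Chernoff's distribution, and $\chi:=ET_*^2\approx0.26356$ [8]. Define
$$v=2F+4\lambda(1+\rho)\nu,\qquad \kappa_\rho=\frac{\kappa}{(1+\rho)^{1/\beta}},\qquad \Delta=\Big(\frac{4av\kappa_\rho^2}{\beta^2\tau^2(1+\rho)^2}\Big)^{1/3},$$
$$S=\chi\Big(\frac{2a^2\kappa}{\beta\tau}\Big)^{1/3},\qquad \Phi(\rho)=\frac{(\beta+\rho)(1+\rho)^{-1/\beta}-\beta}{\beta-1},\qquad \Psi(v)=\frac{v+8}{v^{1/3}} .$$
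Here $\Phi(\rho)>0$ for $\rho\neq0$, and $\Phi(\rho)\sim\rho^2/(2\beta)$ as $\rho\to0$.

**Theorem 1 (limit law and exact regret).** Let $\hat k$ minimise a regular criterion. Then $(\hat k-\kappa_\rho)/\Delta$ converges in law to $T_*$, and
$$\boxed{\ \operatorname{Reg}\ \sim\ \tau\kappa\,\Phi(\rho)+S\,\Psi(v).\ }$$
Moreover $n\big(\min_kEL(k)-E\min_kL(k)\big)\sim3\cdot2^{2/3}S$.

The function $\Psi(v)=v^{2/3}+8v^{-1/3}$ has two parts. The first is the cost of missing the best dimension. The second is a winner's curse: the criterion favours dimensions at which the estimator has fitted unusually much noise. Additional independent noise in the criterion weakens this effect. As a result, $\Psi$ decreases on $(0,4]$ and increases afterwards.

**Theorem 2 (the optimal scheme).** Put $v_*=\max(4,2+4\lambda)$.

1. Every regular criterion has $\liminf\operatorname{Reg}/S\ge\Psi(v_*)$. Leave-one-out has $\operatorname{Reg}\sim S\Psi(2+4\lambda)$, so it attains this bound if and only if $\lambda\ge1/2$.
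2. Corrected $V$-fold CV has
$$\operatorname{Reg}\sim S\,\Psi\Big(2+4\lambda+\frac8{V-1}\Big).$$
If $\lambda<1/2$, every fixed $V\ge1+4/(1-2\lambda)$ strictly beats leave-one-out. If $\lambda=0$, then $V=5$ attains the bound in part 1, and no other $V$ does. For every $\lambda$, the choice $V=10$ is asymptotically within 2.1% of the bound.
3. Plain $V$-fold CV has the same asymptotic regret as leave-one-out if and only if $V/\kappa^{1/3}\to\infty$.
4. In density estimation there is an explicit consistent estimator $\hat\lambda\ge0$ of $\lambda$. Let $\operatorname{crit}_V$ be the corrected $V$-fold criterion and $\hat\zeta=\sqrt{(1-2\hat\lambda)_+}$. The minimiser of $(1-\hat\zeta)\operatorname{crit}_n+\hat\zeta\operatorname{crit}_5$ has $\operatorname{Reg}\sim S\Psi(v_*)$ for every $\lambda$.

By part 4, leave-one-out is inadmissible at second order over the densities satisfying (A) and (B). For the density $6x(1-x)$, its regret is asymptotically $\frac56\,2^{1/3}\approx1.05$ times that of corrected five-fold CV.

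**Theorem 3 (a budget of $B$ splits).** Consider density estimation with $\beta\ge2$, and let $B=o(\kappa^{1/3})$. The smallest asymptotic regret of a regular plain CV scheme with at most $B$ splits is
$$8(\chi/3)^{3/4}\sqrt{\frac{a(1+\lambda)\kappa}{\beta B}} .$$
It is attained by $B$ disjoint validation sets with
$$\frac pn\sim2(\chi/3)^{3/8}\Big(\frac{\beta a(1+\lambda)}{\tau^2\kappa B}\Big)^{1/4}.$$

So the incomplete scheme of [15] is the best use of a small budget for plain CV. The best hold-out has regret of order $\kappa^{1/2}$, against $\kappa^{1/3}$ for leave-one-out.

The next result is an analogue of Hall and Marron's lower bound for bandwidth selection [10].

**Theorem 4 (all selection rules).** Consider density estimation with $\lambda>0$. There are $c>0$ and densities $s_n=(1+g_n)s$, with $\|g_n\|_\infty\to0$, such that the following holds for large $n$. Every selector $\tilde k$ satisfies
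$$P\big(L(\tilde k)-\min_kL(k)\ge c\,\kappa^{1/3}/n\big)\ge c$$
for at least one of the true densities $s$ and $s_n$. Leave-one-out satisfies $E[L(\hat k)-\min_kL(k)]=O(\kappa^{1/3}/n)$ for both.

## 3. Local Gaussian approximation

Sections 3 and 4 concern the criterion (1) and the loss
$$nL(k)=\sum_{j>k}m_j^2+\sum_{j\le k}(u'\mathbf e_j)^2 . \tag{3}$$
These expressions are exact in density estimation. Section 5 reduces regression to them.

Put $R_\rho(k)=\sum_{j>k}m_j^2+(1+\rho)D(k)$. Fix a centre $k_0=k_0(n)$ and let $d(k)=R_\rho(k)-R_\rho(k_0)$. Define centred processes $N$ and $U$ by
$$n[\operatorname{crit}(k)-\operatorname{crit}(k_0)]=d(k)+N(k),$$
$$n[L(k)-L(k_0)]=R_0(k)-R_0(k_0)+U(k).$$

The increments of $N/\sqrt F$ and of $U$ over an interval $J$ both have the form
$$X(J)=2\sum_i\alpha_i\langle m_J,e_J(Z_i)\rangle+\sum_{i\ne i'}M_{ii'}\langle e_J(Z_i),e_J(Z_{i'})\rangle+\sum_iM_{ii}\big(|e_J(Z_i)|^2-E|e_J|^2\big). \tag{4}$$
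For $N/\sqrt F$, take $M=A/\sqrt F$ and $\alpha=Mu$. For $U$, take $M=uu'$ and $\alpha=0$. In both cases the row sums $r_i=\sum_{i'}M_{ii'}^2$ satisfy
$$\alpha_i^2\le r_i,\qquad \sum_ir_i=1,\qquad \sum_ir_i^2\le n\sum_{i,i'}M_{ii'}^4\le\delta .$$

This section does not use (A) or (B). We assume only $|A_{ii}|\le C/n$ and $\delta\le1$. Put $w(J)=|J|+|m_J|^2$, which is additive in $J$.

**Lemma 1.** For $|J|\le n$,
$$EX(J)^4\le Cw(J)^2\big(1+\delta\min(|J|,|m_J|^2)\big).$$

*Proof.* We use $|e_J|^2\le C|J|$ and $E\langle x,e_J\rangle^2\le C|x|^2$. Together they give $E\langle x,e_J\rangle^4\le C|J||x|^4$. We also use Rosenthal's inequality for martingale differences [11, Theorem 2.12]:
$$E\Big(\sum_i\eta_i\Big)^4\le CE\Big(\sum_iE_{i-1}\eta_i^2\Big)^2+C\sum_iE\eta_i^4 .$$

The first sum in (4) has independent terms and variance at most $C|m_J|^2$. The fourth moments of its terms add up to at most
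$$C\delta|J||m_J|^4, \tag{5}$$
and $|J||m_J|^4\le w(J)^2\min(|J|,|m_J|^2)$.

The second sum is $\sum_i\eta_i$, where $\eta_i=2\langle e_J(Z_i),\xi_i\rangle$ and $\xi_i=\sum_{i'<i}M_{ii'}e_J(Z_{i'})$. We have $E_{i-1}\eta_i^2\le C|\xi_i|^2$. Expanding the fourth power gives $E|\xi_i|^4\le Cr_i^2|J|^2$. By Minkowski's inequality, $E(\sum_iE_{i-1}\eta_i^2)^2\le C|J|^2$. Given $Z_i$, the variable $\eta_i$ is a sum of independent centred terms. Hence
$$\sum_iE\eta_i^4\le C\sum_i\Big(r_i^2|J|^2+|J|^3\sum_{i'}M_{ii'}^4\Big)\le C\delta|J|^2 . \tag{6}$$

The third sum has independent terms bounded by $C|J|/n$. Its fourth moment is at most $C|J|^4/n^2\le C|J|^2$. ∎

We combine this with Móricz's maximal inequality [17, Theorem 1]. It states that if $X$ and $w\ge0$ are additive and $EX(J)^4\le w(J)^2$ for all intervals $J\subset J_0$, then
$$E\max_{J\subset J_0}X(J)^4\le Cw(J_0)^2. \tag{7}$$

**Theorem 5 (local Gaussian approximation).** Let $\Delta\to\infty$ be any sequence with $\delta\Delta\to0$. Put $k(t)=k_0+\lfloor t\Delta\rfloor$, for $t$ in a compact interval containing $0$ on which $k(t)\ge0$. Assume that
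$$|m_J|^2\le C|J|+o(\Delta) \tag{8}$$
uniformly over intervals $J=(k(t),k(t')]$. This holds whenever $\sup_t|d(k(t))|=o(\Delta)$.

Then every subsequence has a further subsequence along which
$$\big(N(k(t))/\sqrt{F\Delta},\ U(k(t))/\sqrt\Delta\big)_t$$
converges in law, for the uniform norm, to a continuous centred Gaussian process. Its covariance is the limit of the covariances. For the cosine basis with continuous $h$, the limit has independent increments, so each component is a time-changed Brownian motion.

*Proof.* **Tightness.** Cut the range of $t$ into $O(1/\epsilon)$ blocks of length $\epsilon$. By Lemma 1, (7) and (8), the oscillation of the normalised process on a block has fourth moment at most $C(\epsilon+o(1))^2$. A union bound gives asymptotic equicontinuity.

**Normality.** Since $\Delta/n\le\delta\Delta\to0$, the third sum in (4) is $o(\sqrt\Delta)$ in $L^4$. The remainder is a martingale with differences $2\langle e_J(Z_i),\alpha_im_J+\xi_i\rangle$. By (5) and (6), their fourth moments add up to $o(\Delta^2)$.

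By the martingale central limit theorem [11, Corollary 3.1] and the Cramér–Wold device, it remains to show that the predictable covariation of any two such martingales has variance $o(\Delta^2)$. Mark the second martingale with tildes. The covariation is
$$4\sum_i(\alpha_im_J+\xi_i)'\,\Sigma\,(\tilde\alpha_im_{\tilde J}+\tilde\xi_i).$$
Let $\Lambda$ be the strictly lower triangular part of $M$, and let $\Gamma=\Lambda'\tilde\Lambda$. Then $|\Lambda'\tilde\alpha|\le1$, $\sum\Gamma_{ii'}^2\le1$ and $\Gamma_{ii}^2\le r_i\tilde r_i$. Up to the factor 4, the random terms are the following.

* The term $\sum_i(\Lambda'\tilde\alpha)_i\,e_J(Z_i)'\Sigma m_{\tilde J}$ and its mirror image. Each has variance $O(\Delta)$.
* The term $\sum_{i\ne i'}\Gamma_{ii'}\,e_J(Z_i)'\Sigma e_{\tilde J}(Z_{i'})$. Different unordered pairs are uncorrelated, and $E(e_J(Z_1)'\Sigma e_{\tilde J}(Z_2))^2\le C\Delta$. So its variance is $O(\Delta)$.
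* The term $\sum_i\Gamma_{ii}\,e_J(Z_i)'\Sigma e_{\tilde J}(Z_i)$. Its variance is $O(\delta\Delta^2)$.

All these variances are $o(\Delta^2)$. From (4) we also obtain
$$\operatorname{Cov}(X(J),\tilde X(\tilde J))=4\langle\alpha,\tilde\alpha\rangle\,m_J'\Sigma m_{\tilde J}+2\operatorname{tr}(M\tilde M)\sum_{j\in J,\,l\in\tilde J}\Sigma_{jl}^2+o(\Delta). \tag{9}$$

**Independent increments.** We have $\Sigma_{jl}=\int h\psi_j\psi_l$, with $\theta_j\theta_l$ subtracted in density estimation. Approximate $h$ uniformly within $\epsilon$ by a cosine polynomial. This writes $\Sigma$ as the sum of a band matrix, a matrix of norm at most $\epsilon$, and possibly $-\theta\theta'$.

For disjoint intervals $J,\tilde J$, the band matrix has $O_\epsilon(1)$ nonzero entries in $J\times\tilde J$. By (8), $\max_j m_j^2=o(\Delta)$ on the window. Thus
$$|m_J'\Sigma m_{\tilde J}|\le o(\Delta)+C\epsilon\Delta+C\Delta^2/n,\qquad \sum_{J\times\tilde J}\Sigma_{jl}^2\le O_\epsilon(1)+C\epsilon^2\Delta .$$
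As $\epsilon$ is arbitrary, (9) is $o(\Delta)$. ∎

## 4. Proof of Theorem 1 for (1) and (3)

Take $k_0=\lfloor\kappa_\rho\rfloor$, let $\Delta$ be as in Section 2.3, and put $H=\sqrt{av\Delta}$. Regularity implies that $\rho$ is bounded and that
$$v\asymp F,\qquad c\kappa^{2/3}\le\Delta=o(\kappa),\qquad H\asymp\Delta^2/\kappa,\qquad \delta\Delta\to0 .$$
It suffices to argue along subsequences on which $\rho$ converges and $2/v\to\eta\in[0,1]$.

**Step 1: the local limit.** Let
$$f_\rho(x)=\frac{nc_0}{\beta-1}x^{1-\beta}+(1+\rho)\tau x .$$
This function is minimised at $\kappa_\rho$, and $\frac12f_\rho''(\kappa_\rho)\Delta^2=H$. By (A) and (B), for each fixed $\epsilon_0>0$,
$$R_\rho(k)=f_\rho(k)+o(\kappa^{1/3})\quad\text{uniformly on }[\epsilon_0\kappa,\kappa/\epsilon_0]. \tag{10}$$
Hence $d(k(t))/H\to t^2$ locally uniformly. Since $H=o(\Delta)$, Theorem 5 applies.

For $J=(k(t),k(t')]$ we have $|m_J|^2=(1+\rho)\tau|J|+o(\Delta)$. So (B) gives
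$$m_J'\Sigma m_J=b\tau(1+\rho)|J|+o(\Delta),\qquad \sum_{J\times J}\Sigma_{jl}^2=a|J|+o(\Delta).$$
Apply this to two adjacent intervals and to their union. It follows that both cross terms are $o(\Delta)$. By additivity, the same holds for any two disjoint intervals of this form.

Now use (9) and $\operatorname{tr}(Auu')=-1$. Per unit of $k$, the asymptotic variance of $N$ is $av$, that of $U$ is $2a$, and their covariance is $-2a$. Therefore, locally uniformly in $t$,
$$\frac1H\,(d,N,U)(k(t))\ \Rightarrow\ \Big(t^2,\ W(t),\ -\eta W(t)+\sqrt{\eta-\eta^2}\,\tilde W(t)\Big), \tag{11}$$
where $\tilde W$ is an independent two-sided Brownian motion.

**Step 2: the drift.** Let $J_k$ be $(k_0,k]$ or $(k,k_0]$, according to the side on which $k$ lies. Put $w(k)=w(J_k)$ and $G(x)=\min(x^2/\kappa,x)$. We claim that
$$d(k)\asymp G(w(k))\quad\text{whenever }w(k)\ge\Delta . \tag{12}$$
Fix a small $\epsilon_0$ and consider three ranges.

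* If $k<\epsilon_0\kappa$, then $|m_{J_k}|^2\ge c\epsilon_0^{1-\beta}\kappa$. The other terms in $d(k)$ and $w(k)$ are at most $C\kappa$. So $d(k)\asymp w(k)\ge c\kappa$.
* If $k>\kappa/\epsilon_0$, then $|m_{J_k}|^2\le C\kappa$ and $D(k)-D(k_0)\asymp k$. So $d(k)\asymp w(k)\asymp k$.
* Otherwise, (A) gives $|k-k_0|\le w(k)\le C|k-k_0|+o(\kappa^{1/3})$. Also $f_\rho(k)-f_\rho(\kappa_\rho)\asymp(k-\kappa_\rho)^2/\kappa$. So (10) gives (12).

**Step 3: tightness and uniform integrability.** Every interval $J$ lying on one side of $k_0$ satisfies $\min(|J|,|m_J|^2)\le C\kappa$. Since $\delta\le C/\kappa$, Lemma 1 and (7) give, for all $x>0$,
$$\Big\|\max_{w(k)\le x}\big(|N(k)|+|U(k)|\big)\Big\|_4\le CH\sqrt{x/\Delta}. \tag{13}$$

For integers $r\ge0$, let $\mathcal S_r=\{k:2^r\Delta<w(k)\le2^{r+1}\Delta\}$ and $y_r=G(2^r\Delta)/G(\Delta)$. Then $y_r\ge2^r$, and $d(k)\asymp Hy_r$ on $\mathcal S_r$. By (13),
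$$P\big(\exists k\in\mathcal S_r:\ |N(k)|\ge d(k)/2\big)\le C4^ry_r^{-4}\le Cy_r^{-2}. \tag{14}$$
Since $d(\hat k)+N(\hat k)\le0$, this also bounds $P(\hat k\in\mathcal S_r)$. Hence $\hat t=(\hat k-k_0)/\Delta$ is tight.

The process $t^2+W(t)$ has an almost surely unique minimiser [13, Lemma 2.6]. Any joint limit point of $\hat t$ and (11) minimises it. Thus $\hat t\Rightarrow T_*$ jointly with (11), which proves the limit law.

Let $Q(k)=|k-k_0|/\Delta+(|d(k)|+|U(k)|)/H$. Then $\|\max_{\mathcal S_r}Q\|_4\le Cy_r$. Hölder's inequality and (14) give
$$E\big[Q(\hat k);\ \hat k\in\mathcal S_r\big]\le Cy_r^{-1/2}\le C2^{-r/2}.$$
For fixed $r$, the maximum of $Q$ over $\{w(k)\le2^r\Delta\}$ is bounded in $L^4$. So $Q(\hat k)$ is uniformly integrable. Using (11) and the symmetry of $T_*$, we conclude that
$$\frac{Ed(\hat k)}H\to\chi,\qquad \frac{EU(\hat k)}H\to-\eta\,EW(T_*),\qquad \frac{E[D(\hat k)-D(k_0)]}\Delta\to\tau ET_*=0 . \tag{15}$$

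**Step 4: the constant.** We have $EW(T_*)=-4\chi$. This identity is known [7, 12], and we recall a perturbation proof in the spirit of [18].

By Brownian scaling, $\varphi(\sigma)=E\min_t(t^2+\sigma W(t))$ equals $\sigma^{4/3}\varphi(1)$. Also $\varphi(\sigma)\le\chi+\sigma EW(T_*)$, with equality at $\sigma=1$. Comparing derivatives at $\sigma=1$ gives $EW(T_*)=\frac43(\chi+EW(T_*))$, which is the identity.

Since $R_0=R_\rho-\rho D$,
$$\operatorname{Reg}=\big[R_0(k_0)-\min_kR_0(k)\big]+Ed(\hat k)+EU(\hat k)-\rho\,E[D(\hat k)-D(k_0)].$$
By (10) and (12), applied with $\rho=0$, the bracket equals
$$f_0(\kappa_\rho)-f_0(\kappa)+o(\kappa^{1/3})=\tau\kappa\Phi(\rho)+o(H).$$
So (15) yields
$$\operatorname{Reg}=\tau\kappa\Phi(\rho)+\chi H(1+8/v)+o(H)+o(|\rho|\Delta).$$
The last error is negligible, because $|\rho|\Delta\le\rho^2\kappa+\Delta^2/\kappa$ and $\Phi(\rho)\asymp\rho^2$.

If $\rho\to0$, then $\chi H(1+8/v)\sim S\Psi(v)$. Otherwise both of these quantities are $o(\kappa)$, and the first term dominates. This proves the regret formula.

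Finally, apply Steps 1–3 to the minimiser of $L$ itself. This amounts to taking $\rho=0$, $N=U$ and $v=2$. We obtain
$$n\big(E\min_kL(k)-\min_kEL(k)\big)\sim H\,E[T_*^2+W(T_*)]=-3\cdot2^{2/3}S.\qquad∎$$

## 5. Proof of Theorem 1 in regression

We show that the criterion and the loss are close to (1) and (3). Fix $k$, and write
$$\psi=(\psi_0,\dots,\psi_k)',\qquad \varepsilon=Y-s(X),\qquad r=\sum_{j>k}\theta_j\psi_j,\qquad \mathcal R=\|r\|^2+\frac kn,\qquad \phi=\frac k{\sqrt n}.$$
Then $\phi\le n^{-1/10}$. By (A) and Cauchy–Schwarz on dyadic blocks, $\|r\|_\infty\le Ck^{1-\beta/2}\le C\sqrt k\,\|r\|$.

For a subsample $K$, put $G_K=P_K\psi\psi'$, $x_K=P_K(\varepsilon\psi)$ and $y_K=P_K(r\psi)$. We omit the subscript for the full sample. Let $\tilde O$ hide powers of $\log n$.

Apply Hoeffding's inequality to each entry and take a union bound. Outside an event of probability $O(n^{-10})$, the following bounds hold for all $k$, when $K$ is the full sample or any training or validation set:
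$$\|G_K-\mathrm{Id}\|=\tilde O\big(\phi\sqrt{n/|K|}\big),\quad |x_K|=\tilde O\big(\sqrt{\mathcal Rn/|K|}\big),\quad |y_K|=\tilde O\big(\phi\sqrt{\mathcal Rn/|K|}\big).$$
On the same event, $P_nr^2=\|r\|^2+\tilde O(\phi\mathcal R)$. We work on this event.

The coefficient error of $\hat s_k$ is $G^{-1}(x+y)=x+\tilde O(\phi\sqrt{\mathcal R})$. Hence
$$L(k)=\|r\|^2+|x|^2+\tilde O(\phi\mathcal R),$$
$$P_n\gamma(\hat s_k)=P_n(\varepsilon+r)^2-(x+y)'G^{-1}(x+y)=C_n-\sum_{j\le k}(\theta_j+x_j)^2+\tilde O(\phi\mathcal R),$$
where the random variable $C_n$ does not depend on $k$.

For a split $(I,T)$, put $g=P_I[(Y-\hat s_k)\psi]$. Since $n/p\le C/q$,
$$g=x_I+y_I-G_IG^{-1}(x+y)=x_I-x+\tilde O\big(\phi\sqrt{\mathcal R/q}\big),\qquad |x_I-x|=\tilde O\big(\sqrt{\mathcal R/q}\big).$$
By the normal equations, $\hat s_k^T-\hat s_k$ has coefficient vector $-qG_T^{-1}g$. Therefore
$$P_I\gamma(\hat s_k^T)-P_I\gamma(\hat s_k)=2q\,g'G_T^{-1}g+q^2g'G_T^{-1}G_IG_T^{-1}g=(2q+q^2)|x_I-x|^2+\tilde O(\phi\mathcal R),$$
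$$P_n\gamma(\hat s_k^T)-P_n\gamma(\hat s_k)=q^2g'G_T^{-1}GG_T^{-1}g=q^2|x_I-x|^2+\tilde O(\phi\mathcal R).$$

For a balanced scheme, the $P_{I_\ell}$ average to $P_n$, and $\bar z=0$. Moreover $u'\mathbf y_j=\sqrt n(\theta_j+x_j)$ and $z_\ell'\mathbf y_j=\sqrt{nq}\,(x_{I_\ell}-x)_j$. Thus, apart from $nC_n$, $n$ times the criterion equals (1) with the matrix (2), and $nL$ equals (3). Both errors are $\tilde O(n\phi\mathcal R)$.

Now $n\mathcal R\le C(\kappa+|d(k)|)$. We distinguish two ranges.

* If $k\le\kappa/\epsilon_0$, the errors are $\tilde O(\kappa n^{-1/2})(\kappa+|d(k)|)$. Since $\beta>10/3$, we have $\tilde O(\kappa^2n^{-1/2})=o(\kappa^{1/3})$.
* If $k>\kappa/\epsilon_0$, then $d(k)\ge c\kappa$, and the errors are $\tilde O(n^{-1/10})\,d(k)$.

So the errors are $o(\kappa^{1/3}+|d(k)|)$, uniformly in $k$. The same bound holds with $d$ defined for $\rho=0$.

Errors of this size do not affect (11), the bound on $P(\hat k\in\mathcal S_r)$, or uniform integrability. They change $\min_knEL(k)$ by $o(\kappa^{1/3})$. The exceptional event contributes $o(1)$ to all expectations, because $nL(k)\le Cn^3$ after truncation. Hence the proof in Section 4 applies. ∎

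## 6. Proofs of Theorems 2–4

### Proof of Theorem 2

We have $\Psi'(v)=\frac23(v-4)v^{-4/3}$.

*Part 1.* If $\operatorname{Reg}=O(S)$ along a subsequence, Theorem 1 forces $\rho\to0$ there. Since $F\ge\nu\ge1$, we then have $v\ge2+4\lambda+o(1)$. This gives the lower bound. For leave-one-out, $\rho\le1/(n-1)$ and $v\to2+4\lambda$.

*Part 2.* Here $\rho=0$, $\nu=1$ and $F=1+4/(V-1)$. This gives the formula, and the comparisons follow from the sign of $\Psi'$.

For $V=10$, note that
$$(\log\Psi)'(v)=\frac1{v+8}-\frac1{3v}\le\frac{2-\sqrt3}{12}.$$
If $v\ge4$, then $0\le v-v_*\le8/9$, so $\Psi(v)/\Psi(v_*)\le\exp\big(2(2-\sqrt3)/27\big)<1.021$. If $v<4$, the ratio is at most $\Psi(26/9)/\Psi(4)<1.012$.

*Part 3.* For bounded $V$, the regret has order $\kappa$. For $V\to\infty$, it is asymptotic to $\tau\kappa/(2\beta V^2)+S\Psi(2+4\lambda)$.

*Part 4.* Let $J=(l,2l]$ with $l=\lfloor\log n\rfloor$. Let $\hat\theta_J$ and $\hat\Sigma$ be the empirical mean and covariance matrix of $(\psi_j(X))_{j\in J}$. Set
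$$\hat\lambda=\frac{\operatorname{tr}\hat\Sigma}{\operatorname{tr}(\hat\Sigma^2)}\cdot\frac{\hat\theta_J'\hat\Sigma\hat\theta_J}{|\hat\theta_J|^2},$$
with $0/0=0$. With probability tending to one, all entries are estimated within $n^{-1/3}$. Since $|\theta_J|^2\asymp l^{1-\beta}$, (B) gives $\hat\lambda\to\lambda$ in probability.

First use the deterministic weight $\zeta=\sqrt{(1-2\lambda)_+}$. For corrected $V$-fold CV, the matrix $A+uu'$ annihilates $u$ and has Frobenius norm $2/\sqrt{V-1}$. So the mixture is regular, with $\rho=0$, $\nu=1$ and $F\to1+\zeta^2$. Hence $v\to v_*$.

Replacing $\zeta$ by $\hat\zeta\in[0,1]$ leaves $d$ unchanged. The noise is still a convex combination of two processes satisfying (13). It changes by $o_P(H)$ on compact ranges of $t$. So (11) and (13) remain true, and Section 4 applies. ∎

### Proof of Theorem 3

Suppose that a scheme has regret $O(\sqrt{\kappa/B})$. Theorem 1 gives $q=O((\kappa B)^{-1/4})$, so $Bq\to0$.

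At most $Bp$ of the $\pi_i$ are nonzero. Hence $\nu\ge n/(Bp)$, with equality for $B$ disjoint sets. Thus $\nu\to\infty$ and $v\sim4(1+\lambda)\nu$. It follows that
$$\operatorname{Reg}\ge(1+o(1))\big(c_1q^2+c_2q^{-2/3}\big),\qquad c_1=\frac{\tau\kappa}{2\beta},\quad c_2=S\Big(\frac{4(1+\lambda)}B\Big)^{2/3},$$
with asymptotic equality for $B$ disjoint sets.

The right side is minimised at $q=(c_2/3c_1)^{3/8}$, where it equals $4c_1^{1/4}(c_2/3)^{3/4}$. These are the stated values. For this $q$ we have $Bp\kappa/n\asymp(B\kappa)^{3/4}\to\infty$, so the scheme is regular. ∎

### Proof of Theorem 4

Take $k_0,\Delta,H$ as in Section 4 with $\rho=0$ and $v=2$, so that $H\asymp\kappa^{1/3}$. Under $s$,
$$\ell_n(t):=\frac nH\,[L(k(t))-L(k_0)]\ \Rightarrow\ \ell(t):=t^2+W(t).$$

**The perturbation.** Let $J_0=(k_0,k(1)]$ and $g_n=(n\Delta)^{-1/2}\langle m_{J_0},e_{J_0}\rangle$. Then
$$Eg_n=0,\qquad Eg_n^2\le C/n,\qquad \|g_n\|_\infty\le C\sqrt{\Delta/n}\to0 .$$
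So $s_n=(1+g_n)s$ is a density for large $n$. Its scaled coefficient vector is $m+\Delta^{-1/2}\Sigma m_{J_0}$. Any component of $s_n$ outside the span of the $\psi_j$ only adds a constant to the loss.

Define $\tilde\ell_n$ like $\ell_n$, with the loss measured from $s_n$, and let $\hat m_j=\sqrt n\,P_n\psi_j$. The increment of $\tilde\ell_n-\ell_n$ over $J=(k(t),k(t')]$ is
$$-\sqrt{2/a}\ \Delta^{-1}\,\hat m_J'\Sigma m_{J_0}.$$
Under $s$, its variance is $O(1/\Delta)$. By Step 1 of Section 4, its mean tends to $-c_3$ times the length of $[t,t']\cap[0,1]$, where $c_3=b\tau\sqrt{2/a}>0$.

The increment is also bounded in absolute value by $C|\hat m_J|/\sqrt\Delta$. By (8) and (13), $|\hat m_J|^2\le C|J|+o_P(\Delta)$ uniformly on compact ranges of $t$. This gives asymptotic equicontinuity. Hence $(\ell_n,\tilde\ell_n)\Rightarrow(\ell,\tilde\ell)$ locally uniformly under $s$, where $\tilde\ell(t)=\ell(t)-c_3\min(t_+,1)$.

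**The two losses conflict.** With positive probability, $\ell$ stays within $c_3/100$ of $c_3|t|/2$ on $[-1,1]$ and exceeds $c_3/4$ elsewhere. This follows from the support theorem for Brownian motion, the Markov property and the parabolic drift. On this event,
$$\inf_{|t|\ge1/4}\ell(t)>\ell(0)+\frac{c_3}{10},\qquad \inf_{|t|\le1/4}\tilde\ell(t)>\tilde\ell(1)+\frac{c_3}{10}.$$
By weak convergence and (14), the same inequalities hold for $(\ell_n,\tilde\ell_n)$ with probability bounded away from zero.

When they hold, every $k$ exceeds the minimum of at least one of the two losses by $c_3H/(10n)$. So for any selector, one of these two failure events has probability at least $c$ under $s$.

It remains to transfer the second event to $s_n$. For any event $\mathcal E$, Cauchy–Schwarz gives
$$P_s(\mathcal E)^2\le P_{s_n}(\mathcal E)\Big(E\frac1{1+g_n}\Big)^n\le P_{s_n}(\mathcal E)\,(1+2Eg_n^2)^n\le C\,P_{s_n}(\mathcal E).$$
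This proves the lower bound.

**The upper bound.** Under $s$, it follows from Theorem 1. Passing to $s_n$ changes $|m_J|^2$ by $O(1+|m_J|)$ and $\sum_{j\in J}\Sigma_{jj}$ by $O(|J|/\sqrt n)$. So $d(k)$ changes by $O(\sqrt{w(k)})$, and (12) remains true for $w(k)\ge C\Delta$.

Since $s_n\le2s$, Lemma 1 and (13) also remain true. Step 3 of Section 4 therefore gives $E|L(k)-L(k_0)|=O(H/n)$, both when $k$ is the leave-one-out choice and when it is the minimiser of $L$. ∎

## 7. Proof of Proposition 1

Let $h_r=\int_0^1h(x)\cos(\pi rx)\,dx$. For $j,l\ge1$ we have $\Sigma_{jl}=h_{j-l}+h_{j+l}$, with $\theta_j\theta_l$ subtracted in density estimation. The $L^1$ bound for the Dirichlet kernel gives $D(k)=k\int h+O(\log k)$.

On $J\times J$, the matrices $(h_{j+l})$ and $(\theta_j\theta_l)$ have squared Frobenius norm $o(|J|)$. The squared norm of $(h_{j-l})$ is
$$\sum_{r\in\mathbb Z}(|J|-|r|)_+\,h_r^2\sim|J|\int h^2 .$$
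This identifies $\tau$ and $a$.

For distinct $x,y\in\mathcal X$, the partial sums of $e^{\mathrm i\pi j(x-y)}$ are bounded. So for fixed $r\ge0$ and $J=(k,l]$ with $l\le\infty$, summation by parts gives
$$\sum_{j\in J}\theta_j\theta_{j+r}=\Big(\sum_x|c_x|^2\cos(\pi rx)+o(k^{-2/3})\Big)\sum_{j\in J}j^{-\beta}+O(k^{-\beta}).$$
Taking $r=0$ and $l=\infty$ proves (A).

Now let $J$ be as in (B), and put $s_J=\sum_{j\in J}\theta_j\psi_j$. For large $k$,
$$\int s_J^2\cos(\pi rx)\,dx=\sum_{j,\,j+r\in J}\theta_j\theta_{j+r}.$$
Hence all cosine moments of the probability measure $s_J^2\,dx/|\theta_J|^2$ converge to those of $c_0^{-1}\sum_x|c_x|^2\delta_{|x|}$, where $\delta_{|x|}$ is a point mass. The measures therefore converge weakly. Since $\theta_J'\Sigma\theta_J=\int hs_J^2+O(|\theta_J|^4)$ and $h$ is continuous, this identifies $b$.

Finally, let $s$ be continuous and piecewise $C^3$. Extend its derivative by zero outside $[0,1]$, and let $d_x$ be the jump of this derivative at $x$. Integration by parts gives
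$$\theta_j=-\frac{\sqrt2}{\pi^2j^2}\Big(\sum_xd_x\cos(\pi jx)+O(1/j)\Big),$$
which has the required form with $\beta=4$. ∎
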